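\documentclass{amsart}
\usepackage{times,array,amssymb}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[lemma]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[lemma]{Remark}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\Zb{\overline{\mathbb Z}}
\def\End{\operatorname{End}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Fr{\operatorname{Fr}}
\def\M#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\wt{\widetilde}

\begin{document}

\title[Real and $p$-adic Ramanujan-type identities]{Real and $p$-adic
Ramanujan-type identities for compact arithmetic triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At twenty rational CM-points of the Shimura curve of discriminant $6$,
Yang proved pairs of Ramanujan-type identities whose sums are products
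of Gamma values. We treat all $76$ compact arithmetic triangle groups,
most of which come from totally real fields other than $\Q$. An
algebraic argument admits such a pair of identities if and only if it
is a CM-value. We also sum the same series $p$-adically, in terms of
Morita's Gamma function, at the odd primes not dividing the signature.
The $p$-adic identities in turn determine the coefficients of the real
ones. In this way we prove the four further pairs that Yang found
numerically, and we show that the resulting list of $24$ is complete.
\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's series for $1/\pi$ \cite{Ram}, for example
$$
 \sum_{n=0}^\infty(42n+5)\frac{(1/2)_n^3}{(n!)^3}\frac1{64^n}=\frac{16}\pi,
$$
are attached to CM-points on modular curves. Those that arise from
arithmetic triangle groups with a cusp have been studied systematically
\cite{BBRSTT,CGG,CC1}. Yang \cite{Y1} obtained explicit analogues on a
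compact curve, the Atkin--Lehner quotient $X_6^\ast$ of the Shimura
curve of discriminant $6$. His main theorem consists of twenty pairs of
identities with rational arguments. He found four more pairs
numerically; to prove them by his method one would need Hecke operators
up to $T_{41}$ in weight $336$. He also conjectured that the $p$-adic
sums of his series are given by Morita's function $\Gamma_p$.

In this paper we prove real and $p$-adic identities for every compact
arithmetic triangle group, together with a converse, and we complete
Yang's theorem. Here is an example that comes from a Shimura curve over
$\Q(\sqrt5)$. The series
$$
 S=\sum_{n=0}^\infty(610n+3)
 \frac{(1/20)_n(3/10)_n(11/20)_n}{(3/5)_n(4/5)_n\,n!}
 \left(-\frac{3^5}{11^4}\right)^n
$$
converges both in $\mathbb R$ and in $\Q_3$, and its two sums satisfy
\begin{equation}\label{example}
 S=\frac{3\cdot11^{6/5}(\sqrt5-1)\pi^2}{2^{1/10}\,\Gamma(1/5)^3\Gamma(2/5)}
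 \ \text{ in }\mathbb R,\qquad
 S^{10}=\frac{3^{10}\cdot5^5\cdot11^{12}}
 {2^{11}\,\Gamma_3(1/5)^{10}\Gamma_3(2/5)^{20}}\ \text{ in }\Q_3.
\end{equation}

For the general statement, let $\Delta$ be one of the $76$ cocompact
arithmetic triangle groups \cite{Tak}, with signature $(e,e_1,e_2)$
written in any order. Let $t$ be the Hauptmodul with values
$0,1,\infty$ at the elliptic points of these orders. A \emph{CM-value}
is a number $t(\tau)\ne0,1,\infty$, where $\tau$ is fixed by a
non-central element of the quaternion algebra of $\Delta$. Put
$$
 a=\frac12\Big(1-\frac1e-\frac1{e_1}-\frac1{e_2}\Big),\qquad
 b=a+\frac1{e_2},\qquad c=1-\frac1e,
$$
$$
 \sum_{n\ge0}A_nt^n={}_2F_1(a,b;c;t)^2,\qquad
 \sum_{n\ge0}A'_nt^n={}_2F_1\Big(a+\frac1e,b+\frac1e;1+\frac1e;t\Big)^2.
$$
When $e_1=2$, Clausen's formula expresses $A_n$ and $A_n'$ as
quotients of Pochhammer symbols. With
$\gamma(y)=\Gamma(y)/\Gamma(1-y)$, define $C_\infty>0$ by
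$$
 C_\infty^2=\frac{e^2\gamma(c)^2}{\gamma(a)\gamma(b)\gamma(c-a)\gamma(c-b)}.
$$

Let $p\nmid2ee_1e_2$ be a prime. For a rational $y\in(0,1)$ with
denominator prime to $p$, let $y^{(j)}\in(0,1)$ be the number with the
same denominator such that $p^jy^{(j)}\equiv y\bmod1$. Let $f\ge1$ be
minimal such that $c^{(f)}$ does not lie between $a^{(f)}$ and
$b^{(f)}$. We call $p$ \emph{split} if $c^{(f)}$ is the largest of these
three numbers and \emph{inert} if it is the smallest. Define $C_p$, up
to sign, by
$$
 C_p^2=\frac{e^2}p\prod_{j=0}^{f-1}
 \frac{\Gamma_p(c^{(j)})^2}{\Gamma_p(a^{(j)})\Gamma_p(b^{(j)})
 \Gamma_p((c-a)^{(j)})\Gamma_p((c-b)^{(j)})}.
$$

\begin{Theorem}\label{general}
For algebraic numbers $x\ne0$ and $(R_1,R_2)\ne(0,0)$, consider the
relations
\begin{equation}\label{pair}
 \sum_{n=0}^\infty(R_1n+R_2)A_nx^n\in\Qb\, C_v,\qquad
 \sum_{n=0}^\infty\Big(R_1n+\frac{2R_1}e+R_2\Big)A'_nx^n\in\Qb\, C_v^{-1}.
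\end{equation}
\begin{enumerate}
\item[(a)] If $x$ is a CM-value, there is a single pair
$(R_1,R_2)=(1,s)$, with $s\in\Q(x)$, for which \eqref{pair} holds at
$v=\infty$ and at every prime $v\nmid2ee_1e_2$, under every embedding
$\Q(x)\to\C_v$ with $|x|_v<1$.
\item[(b)] Conversely, if $|x|<1$ and \eqref{pair} holds at $v=\infty$,
then $x$ is a CM-value.
\end{enumerate}
\end{Theorem}

The algebraic factors are described in Theorem \ref{main}. The curve
$X_6^\ast$ corresponds to the signatures $(4,2,6)$ and $(6,2,4)$, where
the multiplication formula turns $C_\infty$ into Yang's constants
$4\cdot12^{-1/4}\gamma(3/4)^2$ and $3\cdot2^{-1/6}\gamma(2/3)^3$.

\begin{Theorem}\label{six}
For the signatures $(4,2,6)$ and $(6,2,4)$, the real identities
\begin{align*}
 \sum_{n=0}^\infty(R_1n+R_2)A_n\Big(\frac MN\Big)^n
 &=R_3^{1/2}|M|^{\frac12+\frac1e}N^{\frac12-\frac1e}C_\infty,\\
 \sum_{n=0}^\infty\Big(R_1n+\frac{2R_1}e+R_2\Big)A'_n\Big(\frac MN\Big)^n
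 &=R_3^{1/2}|M|^{\frac12-\frac1e}N^{\frac12+\frac1e}C_\infty^{-1}
\end{align*}
hold in the four cases left open in \cite[Remark 1]{Y1}, listed here by
the discriminant $D$ of the CM-point.
$$\extrarowheight3pt
\begin{array}{r|crr}\hline\hline
 D&e&M&N\\ \hline
 -163&4&-3^{11}\cdot7^4\cdot19^4\cdot23^4&2^{10}\cdot5^6\cdot11^6\cdot17^6\\
 -232&4&-3^7\cdot7^4\cdot11^4\cdot19^4&5^6\cdot23^6\cdot29^3\\
 -708&4&2^8\cdot7^4\cdot11^4\cdot47^4\cdot59^2&5^6\cdot17^6\cdot29^6\\
 -267&6&2^{16}\cdot5^6\cdot11^6&7^4\cdot31^4\cdot43^4\\ \hline\hline
\end{array}
$$
$$\extrarowheight3pt
\begin{array}{r|rrr}\hline\hline
 D&R_1&R_2&R_3\\ \hline
 -163&3071651418339975941652&15473113111724338791&2\\
 -232&2443514820645762864&37910578302227862&58\\
 -708&6167093737665689901072&99165724038088434496&59\\
 -267&45769617921456000&1027334373120000&2\\ \hline\hline
\end{array}
$$
Conversely, suppose that $x\in\Q$, $0<|x|<1$, and that \eqref{pair}
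holds at $v=\infty$ for one of these signatures. Then $x$ is one of
these four arguments or one of the twenty in \cite[Theorem 1]{Y1}, and
the ratio $R_1:R_2$ is determined by $x$.
\end{Theorem}

\begin{Remark}\label{conj}
Yang's $p$-adic conjecture \cite[Remark 2]{Y1} is a special case of
Theorem \ref{main}. Let $S,S'$ be the $p$-adic sums of any of his pairs
with $e=6$, where $p\ge5$ divides $M$, and put
$G=3^6\Gamma_p(2/3)^9/(2\Gamma_p(1/3)^9)$. Then
$$
 S^6=q^3M^4N^2G,\qquad S'^6=p^6q^3M^2N^4/G
$$
for some $q\in\Q$. For $D=-147$ and $p=7$ both sums are zero. When
$e=4$, the constant $C_p$ is an algebraic multiple of
$\Gamma_p(3/4)/\Gamma_p(1/4)$, as he predicted.
\end{Remark}

\begin{Remark}
The Chudnovskys \cite{CC1,CC2} pointed out that complex identities of
this kind exist for compact arithmetic triangle groups, and the case
$v=\infty$ of Theorem \ref{general}(a) is its easy part. Part (b) rests
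on the transcendence theorem of Cohen, Shiga and Wolfart \cite{Coh,SW}.
Algebraic $p$-adic values of hypergeometric series were found by
Beukers \cite{Beu}. The idea of explaining them by the endomorphisms of
a common reduction is due to Andr\'e \cite{A1,A2}, and the link between
CM periods and $\Gamma_p$ to Coleman and Ogus \cite{Col,Og2}. The
complex values of the hypergeometric functions of $X_6^\ast$
themselves are computed in \cite{Y2}.
\end{Remark}

\begin{Remark}
We do not treat the primes dividing $2ee_1e_2$. The converse uses both
relations in \eqref{pair}, and we do not prove that one of them
suffices.
\end{Remark}

Section \ref{s2} introduces a family of abelian varieties attached to
$\Delta$ and states the main identities. They are proved in Section
\ref{s3}, together with Theorem \ref{general}. In Section \ref{s4} we
prove Theorem \ref{six} and Remark \ref{conj}. No Hecke operator is
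computed: we bound the size and the denominator of $s$, and then
identify $s$ by congruences, whose data are listed in the appendix.
Section \ref{s5} proves \eqref{example}.

\section{Ramanujan-type formulas for arithmetic triangle groups}\label{s2}

\subsection{The triangle group}
Put $(\lambda_0,\lambda_1,\lambda_2)=(1/e,1/e_1,1/e_2)$, $z=t^{1/e}$ and
$\theta=t\,d/dt$. The functions
$$
 F_1={}_2F_1(a,b;c;t),\qquad
 F_2=z\,{}_2F_1(a+\lambda_0,b+\lambda_0;1+\lambda_0;t)
$$
solve the same hypergeometric equation, and
\begin{equation}\label{wronskian}
 F_1\theta F_2-F_2\theta F_1=\frac ze(1-t)^{\lambda_1-1}.
\end{equation}
Define $A''_n$ by $F_1F_2=z\sum A''_nt^n$. If $p\nmid2ee_1e_2$, the
$n$th coefficients of $F_1$ and $F_2/z$ lie in $\Z_p/(en+1)!$. Hence
all our series converge for $|t|_p<1$, and
\begin{equation}\label{coefficients}
 \operatorname{ord}_pA''_n\ge-en/(p-1).
\end{equation}

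\begin{Lemma}\label{schwarz}
The function $u=C_\infty F_2/F_1$ is the inverse of $t$, for a
realization of $\Delta$ on the unit disc by matrices with algebraic
entries.
\end{Lemma}

\begin{proof}
By Schwarz's theorem, $u$ maps the upper half-plane onto a circular
triangle with angles $\pi\lambda_i$ and two straight sides meeting at
$0$. Only the scale has to be checked. Gauss's formula at $t=1$ and the
reflection formula give
$$
 u(1)^2=C_\infty^2\left(\frac{\Gamma(2-c)\Gamma(c-a)\Gamma(c-b)}
 {\Gamma(c)\Gamma(1-a)\Gamma(1-b)}\right)^2
 =\frac{\sin\pi a\,\sin\pi b}{\sin\pi(c-a)\sin\pi(c-b)}.
$$
By the hyperbolic law of cosines, this is $\tanh^2$ of half the length
of the corresponding side. It is algebraic, and $\Delta$ is generated
by rotations of finite order about $0$ and $u(1)$.
\end{proof}

Let $K$ be the field generated by the $\cos^2\pi\lambda_i$ and
$\prod\cos\pi\lambda_i$. By Takeuchi's criterion \cite{Tak}, the
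arithmeticity of $\Delta$ means that
$$
 \Theta=\sum\cos^2\pi\lambda_i+2\prod\cos\pi\lambda_i-1
 =4\sin\pi a\,\sin\pi(c-a)\,\sin\pi b\,\sin\pi(c-b)
$$
is negative under every embedding of $K$ other than the identity. Let
$m$ be the common denominator of $a,b,c$, and put
$E=\Q(\mu_m)\supset K$. For $k\in(\Z/m)^\times$, always represented by
an odd integer, let $\sigma_k$ be the corresponding automorphism of
$E$. Let $H$ be the group of those $k$ for which $\sigma_k$ fixes $K$.

\subsection{A family of abelian varieties}
Let $P_t$ be the part of the Jacobian of
$$
 Y^m=X^{mb}(1-X)^{m(c-b)}(1-tX)^{-ma}
$$
on which $\mu_m$ acts by primitive characters \cite{Arc,CW}. Its de
Rham cohomology is the sum of the two-dimensional spaces $V_k$,
$k\in(\Z/m)^\times$, on which $E$ acts through $\sigma_k$. These spaces
and their Gauss--Manin connections are defined over $\Q$. Write $\{y\}$
for the fractional part. The Chevalley--Weil formula gives
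\begin{equation}\label{CW}
 \dim V_k^{1,0}=\{-kb\}+\{k(b-c)\}+\{ka\}+\{k(c-a)\}-1.
\end{equation}

Put $t=T^m$ and $z=T^{m/e}$, and work over $\Z[1/2m][T,(1-t)^{-1}]$. At
$T=0$ the line with its four branch points degenerates to two lines,
with coordinates $X$ and $X'=1/(tX)$. By Abhyankar's lemma the cover
extends to a semistable curve. With $Y'=T^{mc}Y$, its fibre at $T=0$
consists of the smooth models of
\begin{equation}\label{fermat}
 Y^m=X^{mb}(1-X)^{m(c-b)},\qquad Y'^m=\pm X'^{m(a-c)}(1-X')^{-ma},
\end{equation}
glued at infinity. The nodes are fixed by $\mu_e\ne1$, so no primitive
character occurs in the torus of the generalized Jacobian. Therefore
$P$ extends to an abelian scheme, and $P_0$ is isogenous to the product
of the primitive parts of the Jacobians of the curves \eqref{fermat}.

Let $\xi(q,r)=X^{q-1}(1-X)^{r-1}dX$. At $T=0$ the space $V_k$ has the
basis
$$
 \xi_{1,k}=\xi(\{kb\},\{k(c-b)\}),\qquad
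 \xi_{2,k}=\pm\xi(\{k(a-c)\},\{-ka\}).
$$
These are differentials on the two curves \eqref{fermat}, in which the
fractional powers are expressed through $Y^k$ and $Y'^k$. The same
symbols will denote their horizontal extensions.

\begin{Lemma}\label{hodge}
The following are equivalent: $k\in H$; $\dim V_k^{1,0}=1$; the number
$\{kc\}$ does not lie between $\{ka\}$ and $\{kb\}$. For such $k$, and a
suitable sign of $\xi_{2,k}$, the line $V_k^{1,0}$ is spanned by an
algebraic differential
$$
 \omega_k=\begin{cases}
 h_k(F_1\xi_{1,k}+F_2\xi_{2,k}),&\text{if }\{kc\}>\{ka\},\{kb\},\\
 h_k(F_2\xi_{1,k}+F_1\xi_{2,k}),&\text{if }\{kc\}<\{ka\},\{kb\},
 \end{cases}
$$
where $h_k$ is a product of rational powers of $t$ and $1-t$, and $h_1=1$.
\end{Lemma}

\begin{proof}
The number $\sin\pi ka\,\sin\pi k(c-a)/\sin\pi kc$ is positive exactly
when $\{ka\}<\{kc\}$, and likewise for $b$. So the third condition says
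that $\sigma_k(\Theta)>0$, that is, $k\in H$. It is equivalent to the
second by \eqref{CW}.

Let $k\in H$. Since $\sigma_k$ fixes the generators of $K$, we have
$k\lambda_i=\epsilon_i\lambda_i+n_i$ with $\epsilon_i=\pm1$, $n_i\in\Z$
and $\sum n_i$ even. (If $\lambda_i=1/2$, we choose $\epsilon_i$ to make
the sum even.) Let $\wt a,\wt b,\wt c,\wt F_1,\wt F_2$ be obtained by
replacing each $\lambda_i$ by $\epsilon_i\lambda_i$. Then
$\wt a,\wt b,\wt c-\wt a,\wt c-\wt b$ lie in $(0,1)$ and are the
fractional parts of $ka,kb,k(c-a),k(c-b)$. The two cases of the lemma
are $\epsilon_0=1$ and $\epsilon_0=-1$, and
$$
 \omega_k=X^{\wt b-1}(1-X)^{\wt c-\wt b-1}(1-tX)^{-\wt a}\,dX
$$
is holomorphic. Integrate it termwise over the Pochhammer loops around
$X=0,1$ and around $X'=0,1$. These loops specialize to cycles on the two
curves \eqref{fermat}, and Euler's integral gives
$\omega_k=\wt F_1\xi_{1,k}+\wt F_2\xi_{2,k}$. By Euler's
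transformation, this is the stated formula with
$h_k=z^{(\epsilon_0-1)/2}(1-t)^{(\epsilon_1-1)\lambda_1/2}$.
\end{proof}

For $k\in H$ we thus have a horizontal isomorphism $\psi_k:V_1\to V_k$
with $\psi_k(\omega_1)=\omega_k/h_k$. It is algebraic, and it commutes
with the monodromy up to roots of unity. Hence it preserves the
invariant Hermitian forms up to a scalar. As it preserves $V^{1,0}$, it
also preserves the orthogonal line $V^{0,1}$.

\subsection{CM-points}
For $x\in\C\setminus\{0,1\}$, define $s=s(x)$ by requiring that
$V_1^{0,1}$ be spanned at $t=x$ by $L\omega_1$, where
$$
 L=\theta+s/2.
$$
The isotropic lines of $V_1$ form the invariant circle $|u|=1$. So the
definition says that
\begin{equation}\label{mirror}
 C_\infty\,LF_2/LF_1=1/\overline u\qquad\text{at }t=x.
\end{equation}
In words, $L$ takes the ratio of two solutions to its mirror image in
the boundary circle.

The space $H^1(P_x,\Q)$ has dimension $2$ over $E$. The elements
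$g^2/\det g$, for $g$ in the monodromy group, generate over $K$ the
quaternion algebra $B$ of $\Delta$ \cite{Tak}, and
$B\otimes_KE=\End_EH^1(P_x,\Q)$. The maps $\psi_k$ are $B$-linear. We
write $\End_E(P_x)$ for the commutant of $E$ in $\End(P_x)\otimes\Q$.

\begin{Lemma}\label{CM}
The number $x$ is a CM-value if and only if $\End_E(P_x)\ne E$. In that
case $\End_E(P_x)$ contains a nonzero $\beta\in B$ of trace zero, with
eigenvectors $\omega_1$ and $L\omega_1$ in $V_1$. The CM-values are
algebraic and are permuted by $\operatorname{Aut}(\C)$, and they satisfy
$s(\sigma x)=\sigma(s(x))$. In particular $s(x)\in\Q(x)$.
\end{Lemma}

\begin{proof}
The $V_k$ with $k\notin H$ have pure Hodge type, and the others are
identified by the $\psi_k$. Hence $B$ is a Hodge substructure of
$B\otimes_KE$, and its Hodge classes span $\End_E(P_x)$ over $E$. An
element of $B$ is a Hodge class exactly when it preserves $V_1^{1,0}$,
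that is, when it fixes $u(x)$. This proves the first two assertions.

The eigenlines in $V_1$ of any element of $\End_E(P_x)\setminus E$ are
$V_1^{1,0}$ and $V_1^{0,1}$. This describes CM-values and $s(x)$ by data
defined over $\Q$, which gives the equivariance. A countable set stable
under $\operatorname{Aut}(\C)$ consists of algebraic numbers.
\end{proof}

\subsection{Crystalline cohomology}\label{facts}
Let $p\nmid2m$ and $W=W(\overline\F_p)$. We use two known results.

(I) (\cite[Theorem 2.4]{BO}, \cite[Section 3]{Og1}.) For an abelian
scheme over $W[[T]]$, the horizontal sections of $H^1_{\rm dR}$ converge
for $|T|_p<1$. They identify the de Rham cohomology of each fibre with
the crystalline cohomology of the closed fibre, with scalars extended.
Under this identification an endomorphism of a fibre acts as its
reduction does.

(II) (\cite[Theorem 1.7]{Col}; see also \cite[Section 2.2]{Kas}.) For
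$q,r\in(0,1)\cap\frac1m\Z$, put $\xi^*(q,r)=\xi(q,r)$ if $q+r<1$ and
$\xi^*(q,r)=(q+r-1)\xi(q,r)$ if $q+r>1$. On the Fermat curve of degree
$m$ the Frobenius satisfies
\begin{equation}\label{coleman}
 \Fr\xi^*(q^{(1)},r^{(1)})
 =\pm p^{n}\frac{\Gamma_p(\{q+r\})}{\Gamma_p(q)\Gamma_p(r)}\,\xi^*(q,r),
\end{equation}
where $n=1$ if $q^{(1)}+r^{(1)}<1$ and $n=0$ otherwise.

The sign in \eqref{fermat} is removed by scaling $Y'$ by a $2m$th root
of unity, and this affects only the sign in \eqref{coleman}.

\subsection{The main identities}
Let $v$ be $\infty$ or a prime not dividing $2ee_1e_2$, and embed $\Qb$
in $\C_v$. For $0<|x|_v<1$, choose $z$ with $z^e=x$, and let
$R=e(1-x)^{1-\lambda_1}$ be given by the binomial series. Put
$$
 \Sigma=\sum(n+s)A_nx^n,\quad
 \Sigma'=\sum\Big(n+s+\frac2e\Big)A'_nx^n,\quad
 \Sigma''=\sum\Big(n+s+\frac1e\Big)A''_nx^n.
$$

\begin{Theorem}\label{main}
Let $x$ be a CM-value with $|x|_v<1$, and let $s=s(x)$. Then
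\begin{equation}\label{identities}
 R\Sigma=\mu zC_v,\qquad R\Sigma'=\frac{\mu'}{zC_v},\qquad R\Sigma''=\kappa,
\end{equation}
where $\mu,\mu',\kappa$ are algebraic and $\mu\mu'=\kappa^2-1$.
\begin{enumerate}
\item[(i)] If $v=\infty$, let $d$ be the hyperbolic distance from $0$ to
$u=u(x)$. Then $\kappa=\cosh d$ and
$\mu'=\overline\mu=(u/|u|)\sinh d$. For real $x$ we have $u/|u|=z/|z|$.
\item[(ii)] If $v$ is a split prime, then $\mu=\mu'=0$.
\item[(iii)] If $v=p$ is an inert prime, then $\kappa^2$ lies in $K$,
all its conjugates lie in $[0,1]$, and its denominator is bounded in
terms of $x$ alone. If $x\in\Q_p$, then $\mu=\pm\zeta\mu'$ with
$\zeta^e=1$.
\end{enumerate}
\end{Theorem}

In case (iii), $\kappa$ belongs to a finite set, and finitely many terms
of $\Sigma''$ single it out. For $x\in\Q_p$ this determines $\Sigma$ and
$\Sigma'$ up to a root of unity.

\section{Proof of the main identities and of Theorem \ref{general}}\label{s3}

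\subsection{An involution}
For the moment let $s$ be arbitrary, and take \eqref{identities} as the
definition of $\mu,\mu',\kappa$. At $t=x$ we have
$$
 \Sigma=2F_1LF_1,\qquad z^2\Sigma'=2F_2LF_2,\qquad
 z\Sigma''=F_1LF_2+F_2LF_1.
$$
Let $J$ be the matrix with eigenvalue $1$ on the column $(F_1,F_2)$ and
eigenvalue $-1$ on the column $(LF_1,LF_2)$. By \eqref{wronskian} the
determinant of these columns is $z/R$, so
\begin{equation}\label{J}
 J=R\M{\Sigma''}{-\Sigma/z}{z\Sigma'}{-\Sigma''}
 =\M\kappa{-\mu C_v}{\mu'/C_v}{-\kappa}.
\end{equation}
From $J^2=1$ we get $\mu\mu'=\kappa^2-1$.

\subsection{The archimedean place}
The matrix
$J^\circ=\left(\begin{smallmatrix}\kappa&-\mu\\ \mu'&-\kappa\end{smallmatrix}\right)$
fixes the column $(1,u)$. If $s=s(x)$, it negates $(\overline u,1)$ by
\eqref{mirror}. Thus
$$
 \kappa=\frac{1+|u|^2}{1-|u|^2},\qquad
 \mu'=\overline\mu=\frac{2u}{1-|u|^2}.
$$
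At a CM-point $u$ is algebraic, by Lemma \ref{schwarz}. The function
$u/z$ is real, finite and nonzero on $-1<t<1$, hence positive. This
proves (i).

We turn to Theorem \ref{general}(b). If $R_1\ne0$, take $s=R_2/R_1$.
Then \eqref{pair} says that $\mu$ and $\mu'$ are algebraic. So is
$\kappa$, and so is the eigenvector $(1,u)$ of $J^\circ$. If $R_1=0$,
then \eqref{pair} shows directly that $u^2$ is algebraic.

The lines of $V_1$ with algebraic coordinate $u$ are the lines defined
over $\Qb$ in $H^1(P_x,\Qb)$, because the fixed points of elliptic
elements are algebraic in both senses. So $V_1^{1,0}$ is the kernel of
an element of $B\otimes_K\Qb$, and so is each $V_k^{1,0}$ with $k\in H$.
Thus $H^{1,0}(P_x)$ is spanned by vectors of $H^1(P_x,\Qb)$. An abelian
variety over $\Qb$ with this property is of CM type \cite{Coh,SW}. The
Mumford--Tate group of $P_x$ is then a torus in $\mathrm{GL}_2(E)$, and
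its commutant is larger than $E$. By Lemma \ref{CM}, $x$ is a CM-value.

\subsection{The finite places}
Let $v=p$ and let $x$ be a CM-value. Let $\overline P$ be the reduction
of $P_0$ over $\overline\F_p$, and put $\mathcal D=\End_E(\overline P)$.
By (I), $\mathcal D$ acts on the $\Qb_p$-spaces $V_k$ with bases
$\xi_{1,k},\xi_{2,k}$. It contains the element $\iota$ that is $1$ on
the first factor of $P_0$ and $-1$ on the second, and it contains the
element $\beta$ of Lemma \ref{CM}. Write $\beta^2=-\delta$ with
$\delta\in K$. On $V_1$ the matrices of $\iota$ and $\beta$ are
$\diag(1,-1)$ and $\sqrt{-\delta}\,J$.

The relation $\psi_k\beta=\beta\psi_k$ is algebraic, so it persists
$p$-adically. Hence $\beta$ acts on $V_k$, $k\in H$, by
$\sqrt{-\delta}\,J^{(k)}$. Here $J^{(k)}=J$ in the first case of Lemma
\ref{hodge}, and in the second case $J^{(k)}$ is $J$ with the indices
$1$ and $2$ interchanged.

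\emph{Step 1: traces.} Choose $\phi\in\operatorname{Gal}(\Qb_p/\Q_p)$
lifting the $p^f$th power map. By Lemma \ref{CM}, $\phi(J)$ is the
matrix \eqref{J} of the CM-value $\phi(x)$, which lies in the same
residue disc. So the $\Qb$-span of $\mathcal D$ in $\End(V_1)$ is an
algebra containing $\diag(1,-1)$, $J$ and $\phi(J)$. Its elements have
algebraic traces, because endomorphisms have algebraic eigenvalues.
Therefore
\begin{equation}\label{traces}
 \kappa,\qquad J_{12}\,\phi(J_{21}),\qquad J_{21}\,\phi(J_{12})
 \qquad\text{are algebraic.}
\end{equation}

\emph{Step 2: Frobenius.} Let $k\equiv p^{-f}\bmod m$, so that $k\in H$
by Lemma \ref{hodge}. The $\phi$-semilinear map $\Phi=\Fr^f\otimes\phi$
commutes with $\mathcal D$, and $\Phi\xi_{i,k}=m_i\xi_{i,1}$ for some
$m_1,m_2\in\Q_p^\times$. The equation $\Phi\beta=\beta\Phi$ gives
\begin{equation}\label{commute}
 J_{12}=\pm\frac{m_1}{m_2}\phi(J^{(k)}_{12}),\qquad
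 J_{21}=\pm\frac{m_2}{m_1}\phi(J^{(k)}_{21}).
\end{equation}
We compute $m_1/m_2$ by applying \eqref{coleman} $f$ times. The step
from $V_{p^{-j}}$ to $V_{p^{1-j}}$ contributes a factor $p$ to $m_1$ if
$b^{(j)}<c^{(j)}$, and a factor $p$ to $m_2$ if $a^{(j)}>c^{(j)}$. For
$0<j<f$ these two conditions are equivalent, so only $j=f$ matters.

If $p$ is split, we find $\operatorname{ord}_p(m_1/m_2)=1$, and
$J^{(k)}=J$. Since $\phi$ is an isometry, \eqref{commute} forces
$J_{12}=J_{21}=0$. This proves (ii).

If $p$ is inert, the extra factor $p$ occurs in $m_2$. The differentials
$\xi_{1,k}$ and $\xi_{2,1}$ are $e$ times the corresponding $\xi^*$,
while $\xi_{1,1}$ and $\xi_{2,k}$ are equal to it, all up to sign. Using
$\Gamma_p(y)\Gamma_p(1-y)=\pm1$, we obtain $m_1/m_2=\pm C_p^2$. So
\eqref{commute} reads
$$
 J_{12}=\pm C_p^2\,\phi(J_{21}),\qquad J_{21}=\pm C_p^{-2}\phi(J_{12}).
$$
It follows that $\mu^2=\pm J_{12}\phi(J_{21})$ and
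$\mu'^2=\pm J_{21}\phi(J_{12})$, and these are algebraic by
\eqref{traces}. If $x\in\Q_p$, then $J_{21}\in z\Q_p$, so
$\phi(J_{21})=\zeta J_{21}$ with $\zeta=\phi(z)/z$. Hence
$\mu=\pm\zeta\mu'$.

\emph{Step 3: the number $\kappa$.} Put $\eta=\iota\beta+\beta\iota$ and
$\chi=\iota\beta-\beta\iota$. For $\ell\ne p$, the rational Tate module
of $\overline P$ is free of rank $2$ over $E\otimes\Q_\ell$, and $\iota$
and $\beta$ have trace zero on it. So $\eta$ is a scalar, and
$\eta\in\mathcal D\cap(E\otimes\Q_\ell)=E$. Its action on $V_k$ shows
that $\sigma_k(\eta)=\pm2\kappa\sqrt{-\delta}$ for all $k\in H$. Hence
$\eta^2\in K$ and $\kappa^2\in K$.

The Rosati involution $\dagger$ of the polarization induced from the
Jacobian fixes $\iota$. It is the standard involution on $B$, as the
monodromy is unitary. So $\eta^\dagger=-\eta$ and $\chi^\dagger=\chi$.
Since $\chi^2=\eta^2+4\delta$, we get
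$$
 \kappa^2=\frac{\eta\eta^\dagger}{4\beta\beta^\dagger},\qquad
 1-\kappa^2=\frac{\chi\chi^\dagger}{4\beta\beta^\dagger}.
$$
Both numbers are totally nonnegative, because $\dagger$ is positive.

Finally, let $J_\infty$ be the involution of the complex space $V_1$
that is $1$ on $V_1^{1,0}$ and $-1$ on $V_1^{0,1}$. As
$J_\infty\in B\otimes_K\Qb$, there is an algebraic $\nu\ne0$ such that
$\nu J_\infty$ is a $\Zb$-linear combination of monodromy
transformations. The endomorphisms of $P_x$ commuting with $\Z[\mu_m]$
form a direct summand of the $\Z[\mu_m]$-module
$\End_{\Z[\mu_m]}H^1(P_x,\Z)$. So $\nu J_\infty$ is also a $\Zb$-linear
combination of such endomorphisms. A primitive $e$th root of unity
$\zeta_e$, acting only on the second curve \eqref{fermat}, gives an
automorphism of $P_0$ with matrix $\diag(1,\zeta_e)$ on $V_1$. Taking
the trace of its product with $\nu J$, we find that
\begin{equation}\label{integral}
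 \nu(1-\zeta_e)\kappa\in\Zb.
\end{equation}
This completes the proof of Theorem \ref{main}. Together with Lemma
\ref{CM}, it gives Theorem \ref{general}(a). \qed

\section{Proof of Theorem \ref{six}}\label{s4}

Now $K=\Q$, and $B$ is generated by anticommuting $\mathbf i,\mathbf j$
with $\mathbf i^2=-1$ and $\mathbf j^2=3$. The elements
$1,\mathbf i,\mathbf j,(1+\mathbf i+\mathbf j+\mathbf{ij})/2$ span a
maximal order $\O$, and $\Delta$ consists of the classes of the elements
of $\O$ of norm $1$, $2$, $3$ or $6$. The curve $X_6^\ast$ has $27$
rational CM-points, namely the three elliptic points and the $24$ that
occur in \cite{Y1}. Their coordinates were found by Elkies and proved
correct by Errthum \cite{El,Er}. The list is complete because the class
numbers involved are $1$, $2$ or $4$; see \cite{Arno,El}.

Let $D$ be one of the four discriminants in the theorem. It is
fundamental, and there is only one CM-value of discriminant $D$. In
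Lemmas \ref{good} and \ref{bad} we use the signature $(4,2,6)$ and
write this value as $x=M/N$, with $s=s(x)\in\Q$. For $D=-267$ this
interchanges the $M$ and $N$ of the theorem. Passing to $(6,2,4)$
replaces $t$ by $1/t$ and multiplies the solutions by $t^{1/24}$. By
\eqref{mirror}, it replaces $s$ by $1/12-s$.

\begin{Lemma}\label{good}
For $p\ge5$ we have $D(N-M)s^2\in\Z_p$. If $p\ge7$, $p^4\mid M$ and
$p\nmid D$, then
\begin{equation}\label{congruence}
 s\equiv0\pmod p,\qquad |D|(1+4s)^2\equiv r^2\pmod{p^4},
\end{equation}
for an integer $r\ge0$ such that $|D|-r^2$ is a positive multiple of $6p$.
\end{Lemma}

\begin{proof}
The stack of abelian surfaces with an action of $\O$ is smooth and
proper over $W$ (\cite{Buz}, \cite[Chapter 3]{KRY}). The Atkin--Lehner
group and the automorphism groups of points have order prime to $p$.
So the quotient is a smooth model of $X_6^\ast$ on which the three
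elliptic points remain distinct; it is the $t$-line over $W$. The
completed local ring of the stack above the reduction of $x$ is
$W[[y]]$, where $y$ is $t^{1/4}$, $(1-t)^{1/2}$, $t^{-1/6}$ or $t-x$
according as $x$ reduces to $0$, $1$, $\infty$ or none of these. Let
$y_0$ be a value of $y$ above $x$. If $x$ reduces to $\infty$, we apply
the next two paragraphs to the signature $(6,2,4)$ and to $1/12-s$.

An idempotent of $\O\otimes W\simeq M_2(W)$ cuts out of the de Rham
cohomology of the universal surface a free $W[[y]]$-module $V$ of rank
$2$. Let $\omega$ generate its Hodge line. By the Kodaira--Spencer
isomorphism, $\omega$ and $\nabla_y\omega$ form a basis. Over $\C$ the
ratio of the periods of $\omega$ uniformizes $X_6^\ast$, and the
eigenlines of a complex multiplication correspond to the CM-point and
its mirror image. Consequently $\omega=h(F_1\xi_1+F_2\xi_2)$ locally,
for a scalar function $h$, a horizontal basis $\xi_i$ and a basis $F_i$
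of solutions of the hypergeometric equation, and the endomorphism
$\sqrt D$ at $y_0$ has the eigenvectors $\omega$ and $L(\omega/h)$.
These are algebraic properties of the connection, so they also hold
$p$-adically.

By \eqref{wronskian}, the Wronskian of the $F_i$ with respect to $y$ is
a constant times a unit of $W[[y]]$. As $\omega\wedge\nabla_y\omega$
generates $\det V$, it follows that $h_y/h\in W[[y]]$. The second
eigenvector is a multiple of
$$
 \nabla_y\omega+\Big(\frac s2\frac{t_y}t-\frac{h_y}h\Big)\omega.
$$
Since $\sqrt D$ preserves the lattice, $\sqrt D\,s\,t_y/t$ is integral
at $y_0$. In each case this implies $D(N-M)s^2\in\Z_p$. When $p\mid M$
it says that $\sqrt D\,s/y_0$ is integral, so $p\mid s$ if $p\nmid D$.

Let $p\mid M$. The surfaces at $y=0$ and $y=y_0$ have the same
reduction. Its ring of $\O$-endomorphisms contains $\sqrt{-1}$ and
$(D+\sqrt D)/2$, so it is an order in the definite quaternion algebra of
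discriminant $6p$ \cite[Chapter 3]{KRY}. Let $\pm r\in\Z$ be the trace
of the product of these two elements. As in \cite{GZ}, they generate an
order of reduced discriminant $|D|-r^2$, which must be a positive
multiple of $6p$. By (I), $\sqrt{-1}$ and $\sqrt D$ act on the
horizontal sections by $\pm\sqrt{-1}\diag(1,-1)$ and $\pm\sqrt D\,J$.
Hence $|D|\kappa^2=r^2$. For $p\ge7$ and $p^4\mid M$,
\eqref{coefficients} gives $\kappa=R\Sigma''\equiv1+4s\pmod{p^4}$.
\end{proof}

At the primes $2$ and $3$ we need a different argument. The idea is
that a large denominator in $s$ would produce a second CM-value of
discriminant $D$ that is $p$-adically close to $x$.

\begin{Lemma}\label{bad}
We have $24(N-M)s\in\Z$.
\end{Lemma}

\begin{proof}
If $F$ solves the hypergeometric equation, then $G=t^{3/8}(1-t)^{1/4}F$
satisfies
$$
 576\frac{d^2G}{dt^2}
 +\Big(\frac{135}{t^2}+\frac{108}{(1-t)^2}+\frac{103}{t(1-t)}\Big)G=0.
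$$
The substitution $t=x+24(N-M)xy$ turns this into $G_{yy}+Q(y)G=0$ with
$Q\in\Z[[y]]$. Let $w$ be the quotient of the solutions $y+O(y^2)$ and
$1+O(y^2)$. Then $w=y+\sum_{n\ge2}w_ny^n/n!$ with $w_n\in\Z$. Fix a
prime $p$ and an isomorphism $\C\simeq\C_p$. The series $w$ is an
analytic automorphism of the open disc $\mathbb D\subset\C_p$ of radius
$p^{-1/(p-1)}$ about $0$. So $t(w)$ is injective on $\mathbb D$, has
nonvanishing derivative, and omits $0$ and $1$. By \eqref{mirror}, the
mirror image of $w=0$ is $w=1/\vartheta$, where
$$
 \vartheta=24(N-M)x\Big(\frac s{2x}-\frac3{8x}+\frac1{4(1-x)}\Big)
 =(N-M)(12s-9)+6M.
$$
We claim that $1/\vartheta\notin\mathbb D$. As $\vartheta$ is rational,
this gives $2\vartheta\in\Z_p$ for every $p$, and the lemma follows.

Let $\alpha\in\O$ be the image of $\alpha_0=(D+\sqrt D)/2$ under the
embedding that defines the CM-point. The pairs $(t(\tau),t(\alpha\tau))$
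form an algebraic curve $\Psi=0$. In the coordinate $w$, the element
$\alpha$ is a M\"obius transformation that fixes $0$ and $1/\vartheta$,
with the irrational multipliers $(\alpha_0/\overline\alpha_0)^{\pm1}$.
The identity $\Psi(t(w),t(\alpha w))=0$ holds near $w=0$. Hence it
holds on $\mathbb D\cap\alpha^{-1}\mathbb D$, which is a disc or an
annulus.

Suppose that $1/\vartheta\in\mathbb D$, and put
$x'=t(1/\vartheta)\ne x,0,1$. Then $\Psi=0$ has a branch through
$(x',x')$ with slope $(\alpha_0/\overline\alpha_0)^{\pm1}$. Over $\C$,
this means that a point above $x'$ is fixed, with that multiplier, by
$\alpha'=g\alpha$ for some $g\in\O$ of norm $1$, $2$, $3$ or $6$. The
multiplier generates $\Q(\sqrt D)$, so $\alpha'$ has an eigenvalue
$q\alpha_0$ with $q\in\Q$. Comparing norms gives $q=\pm1$. Thus
$\Z[\alpha']\subset\O$ is the maximal order of $\Q(\sqrt D)$, and $x'$
is a second CM-value of discriminant $D$. This is a contradiction.
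\end{proof}

\begin{Lemma}\label{real}
For $D=-163,-232,-708,-267$, with the signature specified in Theorem
\ref{six}, we have $\sinh^2d=6/163,\ 3/29,\ 16/59,\ 32/89$,
respectively. For both signatures $|s|<1$.
\end{Lemma}

\begin{proof}
The points above $x$ are the fixed points of the elements
$n_1\mathbf i+n_2\mathbf j+n_3\mathbf{ij}$ with integers
$n_i\equiv D\bmod2$ and $n_1^2-3n_2^2-3n_3^2=|D|$. The elements
$\mathbf i$ and $3\mathbf i-\mathbf j+\mathbf{ij}$ fix elliptic points
of orders $4$ and $6$. The hyperbolic cosines of the distances to these
two points are $|n_1|/\sqrt{|D|}$ and $3|n_1+n_2-n_3|/\sqrt{3|D|}$.

The point $u(x)$ lies in a triangle of the tessellation with vertex $0$,
so $d$ is the least such distance. The minima are attained at
$$
 (n_1,n_2,n_3)=(13,1,1),\quad(16,2,2),\quad(30,0,8),\quad(21,-3,7).
$$
Indeed, the hyperbolic cosine exceeds $1$; moreover $6\mid n_1$ in the
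third case, and $n_1+n_2-n_3$ is odd in the fourth. This gives the
values of $\sinh^2d$.

For the signature in Theorem \ref{six} we have $|x|<0.7$ and
$C_\infty<1$, so $|\Sigma|<1/2$ by Theorem \ref{main}(i). The positive
numbers $nA_n$, $n\ge1$, decrease, and $A_1<1/30$. So
$|\sum nA_nx^n|<0.1$ and $\sum A_nx^n>0.9$. Hence $|s|<2/3$ and
$|1/12-s|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Let $s$ refer to $(4,2,6)$. Let $s_0$ be its predicted value, that is,
$R_2/R_1$ in the first three cases and $1/12-R_2/R_1$ in the fourth.
The appendix gives an integer $Z$ with $Zs_0\in\Z$, and Lemmas
\ref{good} and \ref{bad} show that $Zs\in\Z$. It also gives three primes
$p$. For each of them only one $r$ is admissible in Lemma \ref{good},
and $s_0$ satisfies \eqref{congruence} with this $r$. Since
\eqref{congruence} determines $s$ modulo $p^4$, the integer $Z(s-s_0)$
is divisible by $\prod p^4$. By Lemma \ref{real} its absolute value is
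less than $2Z$, and $2Z<\prod p^4$. Therefore $s=s_0$.

Theorem \ref{main}(i) now gives both identities with
$$
 R_3=\frac{R_1^2\sinh^2d}{e^2|M|(N-M)},
$$
in the notation of Theorem \ref{six}. By Lemma \ref{real} this equals
$2,58,59,2$ in the four cases.

For the converse, Theorem \ref{general}(b) shows that $x$ is one of the
$24$ rational CM-values. If two different ratios $R_1:R_2$ satisfied
\eqref{pair}, then $F_1(x)^2\in\Qb\,C_\infty$. So
$F_1(x)F_2(x)=uF_1(x)^2/C_\infty$ would be a nonzero algebraic number.
By \cite[Theorem 1]{Y2} it is an algebraic multiple of $\Omega^2/\pi$,
where $\Omega$ is a nonzero period of a CM elliptic curve over $\Qb$.
This is impossible, since $\Omega$ and $\pi$ are algebraically
independent \cite{Ch}.
\end{proof}

\begin{proof}[Proof of Remark \ref{conj}]
Here $f=1$. Let $e=6$. If $p\equiv1\bmod6$, then $p$ is split, both sums
vanish, and we take $q=0$. If $p\equiv5\bmod6$, then $p$ is inert, and
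the multiplication formula for $\Gamma_p$ gives $C_p^6=\pm G/p^3$. By
Theorem \ref{main}(iii), either both sums vanish or
$$
 SS'=\frac{R_1^2(\kappa^2-1)}{36(1-M/N)}\in\Q,\qquad
 \Big(\frac S{S'}\Big)^3=\pm\frac MN\frac G{p^3}.
$$
Define $q$ by $SS'=\pm pqMN$, with the same sign. The two formulas
follow. The assertion for $e=4$ is again the multiplication formula.
\end{proof}

\section{An example over $\Q(\sqrt5)$}\label{s5}

We prove \eqref{example}. Take the signature $(5,2,4)$, so that
$(a,b,c)=(1/40,11/40,4/5)$ and $K=\Q(\sqrt5)$. Put $g=(1+\sqrt5)/2$.
The formulas
$$
 t=\frac{256(w-3)^5}{(w+22)^4(w^2+16)},\qquad
 1-t=\frac{(w^3-84w^2-148w-1952)^2}{(w+22)^4(w^2+16)}
$$
show that $w$ is a Hauptmodul for a subgroup of index $6$ in $\Delta$,
with elliptic points of orders $5,4,4$ at $w=\infty,\pm4i$. The map
$w\mapsto-w$ lifts to a half-turn about a point $u_0$ above $w=0$. This
half-turn normalizes the subgroup, so it comes from an element of $B$
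by the Skolem--Noether theorem. Thus $x=t|_{w=0}=-3^5/11^4$ is a
CM-value.

The function $(u-u_0)/(1-\overline u_0u)$ is odd in $w$. It is a ratio
of two solutions, and by \eqref{mirror} its denominator $F$ satisfies
$LF=0$ at $x$. Put $\ell=\log t$. By \eqref{wronskian}, the
$w$-derivative of this ratio is a constant times
$t^{1/5}(1-t)^{-1/2}\ell'/F^2$, whose logarithmic derivative must vanish
at $w=0$. There $\ell'=-61/33$ and $\ell''=-5857/8712$, so
$$
 s=-\frac15-\frac x{2(1-x)}-\frac{\ell''}{\ell'^2}=\frac3{610}.
$$

Let $l$ be the length of the side $t<0$, so that $\cosh l=\cot(\pi/5)$.
The half-plane $\operatorname{Re}w<0$ is a triangle with angles
$\pi/5,\pi/4,\pi/4$, and the negative real axis is its altitude. Along
it $t$ runs from $x$ to $-\infty$ and back to $0$. Hence
$\cosh(2l-d)=\cos(\pi/4)/\sin(\pi/10)$, which yields
$$
 \sinh^2d=g^{-3}/5,\qquad\sinh^2(l-d)=1/\sqrt5,\qquad\sinh^2l=2/\sqrt5.
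$$
The multiplication formula gives
$C_\infty^2=25\cdot2^{-11/5}\gamma(4/5)^3\gamma(3/5)$. Since
$R=610/121$, Theorem \ref{main}(i) gives
$S=121\,|x|^{1/5}C_\infty\sinh d$. By the reflection formula this is the
first identity in \eqref{example}.

The prime $3$ is inert with $f=2$. Let $J_5$ and $J_4$ be the
involutions $J_\infty$ attached to the two ends of the side through
$u_0$. In the hyperboloid model,
$$
 J_\infty=\frac{\sinh(l-d)\,J_5+\sinh d\;J_4}{\sinh l}
 =\frac{J_5+5^{-1/4}g^{-3/2}J_4}{\sqrt2}.
$$
For $n=4,5$, the element $(1-\zeta_n)J_n$ is a $\Zb$-linear combination
of $1$ and a local monodromy. Also $1-\zeta_5$ and $1-\zeta_4$ are unit
multiples of $5^{1/4}$ and $\sqrt2$. So \eqref{integral} holds with
$\nu=2\cdot5^{1/4}$, and $20\kappa^2$ is integral. As
$\kappa^2\in K\cap\Q_3=\Q$, it is an integer between $0$ and $20$. By
\eqref{coefficients},
$$
 20\kappa^2\equiv20(1+5s)^2\equiv8\pmod{27}.
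$$
Therefore $\kappa^2=2/5$ and $\mu^{10}=\pm(3/5)^5$. The multiplication
formula for $\Gamma_3$ gives
$$
 C_3^{10}=\pm\frac{(25/3)^5}{2^{11}\Gamma_3(1/5)^{10}\Gamma_3(2/5)^{20}}.
$$
Now $S=\pm121\mu zC_3$ gives the second identity in \eqref{example} up
to sign. The sign is correct because both sides are squares in $\Q_3$.
\qed

\bigskip
\centerline{\sc Appendix. Numerical data for the proof of Theorem \ref{six}}
\bigskip

Write $1+4s_0=U'/U$, with $U$ and $U'$ as follows.
$$\extrarowheight3pt
\begin{array}{r|rrcrl}\hline\hline
 D&U&U'&|N-M|&Z&(p,r)\\ \hline
 -163&337712168911&344516923588&U^2/163&24U&(7,11),(19,7),(23,5)\\
 -232&182252954&193563407&2U^2&96U&(7,8),(11,10),(19,2)\\
 -708&8454333537&8998110001&U^2&216U&(7,6),(11,24),(47,12)\\
 -267&716403987&890884356&U^2/89&648U&(7,15),(31,9),(43,3)\\ \hline\hline
\end{array}
$$
The parts of $U$ composed of the primes $2$ and $3$ are $1,2,9,27$,
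respectively. With Lemma \ref{bad} at these two primes and Lemma
\ref{good} at the others, this accounts for $Z$. For each of the twelve
pairs $(p,r)$, integer arithmetic shows that
$$
 p\nmid U,\qquad p\mid U'-U,\qquad p^4\mid|D|U'^2-r^2U^2,
$$
which is \eqref{congruence} for $s_0$. The four products $\prod p^4$ are
$3059^4$, $1463^4$, $3619^4$ and $9331^4$, and each exceeds $10Z$.

\end{document}
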